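\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\CQC}{\mathbf{CQC}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\CPC}{\mathbf{CPC}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Stop}{\mathsf{Stop}}
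\newcommand{\Late}{\mathsf{Late}}
\newcommand{\Pick}{\mathsf{Pick}}
\newcommand{\Tick}{\mathsf{Tick}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Wit}{\mathsf{Wit}}
\newcommand{\Good}{\mathsf{Good}}

\title{On Craig interpolation for intermediate predicate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the intermediate predicate logics with the Craig interpolation property, up to the double negation shift $K$. If $L$ has interpolation, then $L+K$ is one of seven logics, each of which has interpolation. Thus exactly seven intermediate predicate logics satisfy both Craig's theorem and Glivenko's theorem. The main step is a maximality theorem: a logic with interpolation either proves the propositional axiom of depth two, or is contained in intuitionistic logic extended by $K$. We make no assumption of completeness or axiomatizability.
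\end{abstract}

\section{Introduction}

This paper asks which predicate logics between intuitionistic logic $\IQC$ and classical logic $\CQC$ have the Craig interpolation property. For propositional logics, Maksimova \cite{Mak77} proved in 1977 that there are exactly seven. For predicate logics the question has long been open \cite{BGG}. We answer it up to the double negation shift
\[ K\colon\quad \forall x\,\neg\neg\varphi\to\neg\neg\forall x\,\varphi, \]
which a logic contains exactly when it satisfies Glivenko's theorem.

Let us describe the answer. A \emph{fork} is a poset made of a root and a non-empty set of maximal points above it, its \emph{tops}. For $k\in\{1,2,\infty\}$, let $\Lambda_k$ be the propositional logic of forks with at most $k$ tops. The seven logics are
\begin{equation}\label{eq:seven}
\begin{gathered}
\bH=\IQC+K,\qquad \bH_k=\bH+\Lambda_k\quad(k=1,2,\infty),\\
\bC_k=\bH_k+\mathit{CD}\quad(k=1,2),\qquad \CQC,
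\end{gathered}
\end{equation}
where $\mathit{CD}$ is the axiom of constant domains. Our main result, Theorem~\ref{thm:main}, says that these logics have interpolation, and that $L+K$ is one of them whenever $L$ has interpolation.

The hardest case is that of logics whose propositional theorems are intuitionistic. Theorem~\ref{thm:max} shows that such a logic can only have interpolation if it is contained in $\bH$. It follows that any principle not provable in $\bH$, such as Markov's principle or independence of premise, rules out interpolation in \emph{every} logic that contains it and does not contain $\Lambda_\infty$.

Like Maksimova, we read interpolation as an amalgamation property and use it to generate large models from small ones. The difficulty in predicate logic is that an amalgam may contain unexpected individuals and unexpected worlds, and these change the meaning of implications and universal quantifiers. We first build models that respect everything except universal quantification. We then repair the universal quantifiers one at a time, using the amalgamation properties of type spaces studied by van Gool and Marquès \cite{vGM}.

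We briefly recall earlier work. Interpolation for $\IQC$ is due to Schütte \cite{Sch}; see \cite{Pitts,vGM} for categorical proofs. Positive results for logics of the kind listed in \eqref{eq:seven} go back to Gabbay \cite{Gab} and Ono \cite{Ono}, and the finitely-valued cases are covered by Baaz and Loli\'c \cite{BL}. We include a uniform proof, but our contribution is the converse. On the negative side, Mints, Olkhovikov and Urquhart \cite{MOU} refuted interpolation for $\IQC+\mathit{CD}$, and the first half of the proof of Proposition~\ref{prop:growth} uses the phenomenon they found. We work, as usual, without equality; with equality there is a continuum of logics with interpolation \cite{Mak97}.

Sections~\ref{sec:prelim} and~\ref{sec:positive} contain preliminaries and the positive results. In Sections~\ref{sec:amalg}--\ref{sec:approx} we study the models of an arbitrary logic with interpolation, and settle every case in which its propositional part is not intuitionistic. Sections~\ref{sec:decision} and~\ref{sec:universal} treat the remaining case, and Section~\ref{sec:class} assembles the classification.

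\section{Logics, Kripke models, and types}\label{sec:prelim}

We fix here our terminology and the known results that we use. A general reference is \cite{GSS}.

\paragraph{Logics.}
Signatures are countable and relational. Nullary predicates are called \emph{letters}. An \emph{intermediate predicate logic} is a set of formulas between $\IQC$ and $\CQC$, closed under modus ponens, generalization and substitution for predicates. It has \emph{interpolation} if, whenever it proves an implication $\varphi\to\psi$ between sentences, it proves $\varphi\to\theta$ and $\theta\to\psi$ for a sentence $\theta$ whose predicates occur in both $\varphi$ and $\psi$. Besides $K$, we use the schemes
\[ \mathit{CD}\colon\ \forall x(\varphi\vee\psi)\to\forall x\varphi\vee\psi,\qquad
O\colon\ \forall x(\varphi\vee\neg\varphi)\to\exists x\varphi\vee\neg\exists x\varphi, \]
where $x$ is not free in $\psi$. The first implies the second.

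Maksimova's theorem \cite{Mak77} says that the consistent superintuitionistic propositional logics with interpolation are $\IPC$, $\KC$, $\LC$, $\Lambda_\infty$, $\Lambda_2$, $\Lambda_1$ and $\CPC$. Here $\KC$, $\LC$ and $\Lambda_\infty$ are axiomatized respectively by
\[ \neg p\vee\neg\neg p,\qquad (p\to q)\vee(q\to p),\qquad p\vee(p\to q\vee\neg q). \]
All seven have the finite model property.

\paragraph{Kripke models.}
A \emph{model} is a rooted Kripke model, and $\Th(M)$ is the set of sentences forced at its root. A model forces a formula if it forces its universal closure. The formula $\varphi$ is \emph{decidable} if $\varphi\vee\neg\varphi$ is forced, and \emph{dense} if $\neg\neg\varphi$ is forced. We allow arbitrary transition maps between domains. They can be turned into inclusions without changing the theory: replace the domain at $w$ by the set of \emph{names} $(v,a)$, where $v\le w$ and $a$ is in the domain at $v$. Such a name is \emph{born} at $v$.

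Forcing is first-order definable, so Łoś's theorem applies to it. A \emph{limit} of a directed family of models is its ultraproduct along an ultrafilter containing the final segments.

A dense letter that is not forced has the theory of the two-element chain, and this theory holds of every dense letter. We say that letters $(p,p')$ form a \emph{three-element chain} if $p$ is not forced, while $p'\to p$, $\neg\neg p'$ and $(p\to p')\to p$ are. This determines their theory.

\paragraph{Types and structures.}
Let $T$ be an intuitionistic theory. A \emph{type} over a set $M$ is a prime theory containing $T$, in the language with constants for $M$. A \emph{$T$-structure} is a set $M$ with a type in which every existential sentence has a witness in $M$. We write $M\models\varphi(\bar a)$ for membership in this type. These are the models of the polyadic space of $T$ in \cite[Sec.~5]{vGM}. A \emph{morphism} is a map preserving $\models$, and it is \emph{elementary} if it also reflects $\models$. The following facts are standard, see \cite[Sec.~6--8 and 10]{vGM}. They also hold with several sorts, which may be empty.
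\begin{itemize}
\item[(F1)] Every type is realized in a $T$-structure. If an implication or a universal formula fails in $M$, then it has a counterexample in the codomain of a morphism $M\to M'$, with $|M'|\le|M|+\aleph_0$.
\item[(F2)] The union of a chain of $T$-structures and morphisms is a $T$-structure.
\item[(F3)] Given an elementary morphism $M\to M_1$ and a morphism $M\to M_2$, there are a morphism $M_1\to M_3$ and an elementary morphism $M_2\to M_3$ making the square commute.
\end{itemize}
By (F1), the finite sequences of morphisms starting at $M$, between structures of bounded size, form a Kripke model in which forcing coincides with $\models$. We call it the \emph{canonical tree} of $M$.

Let $\theta$ be a sentence with parameters in $M$. We say that $M$ is \emph{$\theta$-maximal} if $M\not\models\theta$ and every morphism $M\to M'$ with $M'\not\models\theta$ is elementary. By (F2) and the usual construction of existentially closed models, every countable $M$ with $M\not\models\theta$ maps to a countable $\theta$-maximal structure.

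\section{Seven logics with interpolation}\label{sec:positive}

We first treat the positive half of the classification. Call a type \emph{classical} if it contains all sentences $\forall\bar x(\varphi\vee\neg\varphi)$. In the presence of $K$, these sentences are dense, so a type is maximal if and only if it is classical. In a structure with a classical type, $\models$ is ordinary satisfaction.

\begin{lemma}\label{lem:fork}
Let $M$ be an $\bH_k$-structure. For each maximal type $p$ containing the type of $M$, choose a morphism $M\to N_p$ realizing $p$. This gives a model on a fork with at most $k$ tops, in which forcing coincides with $\models$. If $k\le2$ and $M$ satisfies $O$, then each $N_p$ can be taken on the set $M$.
\end{lemma}

\begin{proof}
The algebra of sentences with constants from any set validates $\Lambda_k$. Hence there are at most $k$ types $p$, and every non-elementary morphism has a classical codomain.

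We argue by induction on formulas. Only implications and universal formulas that fail in $M$ need attention. Take a counterexample in some $M'$ by (F1). If $M'$ is classical, the formula fails in one of the $N_p$. Otherwise $M\to M'$ is elementary, which settles the case of an implication. For a formula $\forall x\varphi$, let $M'\not\models\varphi(b)$, and let $\delta$ be a sentence $\forall\bar x(\psi\vee\neg\psi)$ that fails in $M'$. Any morphism making $\varphi(b)$ true has a classical codomain, so $M'\models\varphi(b)\to\delta$. Thus $M\models\exists x(\varphi\to\delta)$, and a witness is a counterexample in $M$.

For the last claim, suppose that $\exists x\varphi\in p$ has no witness in $M$. Choose $\chi\in p$ outside the other maximal type, if there is one, and put $\psi=\varphi\wedge\chi$. Then $M\models\neg\psi(a)$ for all $a\in M$, so $\psi$ is decidable in the fork. Neither $\exists x\psi$ nor its negation holds in $M$, contradicting $O$.
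\end{proof}

Thus $\bH_k$ is the logic of all models on forks with at most $k$ tops. For $k\le2$, the logic of those with constant domain is $\bH_k+O$, which therefore equals $\bC_k$. In particular the seven logics are distinct.

\begin{proposition}\label{prop:positive}
The logics in \eqref{eq:seven} have interpolation.
\end{proposition}

\begin{proof}
For $\CQC$ this is Craig's theorem. Fix one of the other logics, and suppose that $\varphi_1\to\varphi_2$ has no interpolant. Let $\sigma_i$ be the signature of $\varphi_i$ and $\sigma_0=\sigma_1\cap\sigma_2$. Choose a prime $\sigma_2$-theory omitting $\varphi_2$ and containing the $\sigma_0$-consequences of $\varphi_1$. Then choose a prime $\sigma_1$-theory containing $\varphi_1$ whose $\sigma_0$-part is contained in the first.

A \emph{joint structure} is a set carrying a $\sigma_1$-structure and a $\sigma_2$-structure for our logic that agree on $\sigma_0$-formulas. By \cite[Prop.~11.2]{vGM}, two prime theories as above give a joint structure $M$ that realizes the $\sigma_2$-theory and contains the $\sigma_1$-theory. So $M\models\varphi_1$ and $M\not\models\varphi_2$.

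Let $P_i$ be the set of maximal $\sigma_i$-types containing the type of $M$. The restriction maps $P_1\to P_0\leftarrow P_2$ are surjective, because restriction is dual to a Heyting homomorphism. By Robinson's consistency theorem, each pair in $P_1\times_{P_0}P_2$ is realized in a classical joint structure.

For $\bH_k$, choose at most $k$ such pairs that cover both $P_1$ and $P_2$. For $k=2$ this is possible because either $|P_0|=1$ or both maps are bijective. By Lemma~\ref{lem:fork}, we get a model on a fork that refutes $\varphi_1\to\varphi_2$. For $\bC_k$, the same lemma lets us take all tops on the set $M$.

For $\bH$, we use \cite[Prop.~11.4]{vGM}: the counterexamples in (F1), for either signature, can be found along morphisms of joint structures. So $M$ is the root of a tree of joint structures in which forcing coincides with $\models$ for both signatures. Attach a classical joint structure as a leaf above each node. This preserves that property, and the resulting model validates $K$.
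\end{proof}

\section{Amalgamation of models}\label{sec:amalg}

In this section we collect the constructions that interpolation makes available.

\begin{convention}
Until Section~\ref{sec:class}, $L$ is an intermediate predicate logic with interpolation, and $\Lambda$ is the set of its propositional theorems.
\end{convention}

Quantifiers are vacuous in an interpolant of propositional formulas, so $\Lambda$ is on Maksimova's list. An \emph{$L$-model} is a model that forces all formulas of $L$ in its signature. We do not ask that its frame validate $L$. The class of $L$-models is closed under limits, generated submodels, reducts, and expansions by predicates defined with parameters from the root.

\begin{lemma}\label{lem:amalg}
Let $M_1,M_2$ be $L$-models in signatures $\sigma_1,\sigma_2$. Suppose that every $(\sigma_1\cap\sigma_2)$-sentence forced in $M_1$ is forced in $M_2$. Then some $L$-model forces $\Th(M_1)$ and has $\Th(M_2)$ as its $\sigma_2$-theory.
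\end{lemma}

\begin{proof}
Otherwise, by the completeness theorem for $\IQC$, the logic $L$ proves $\varphi_1\to(\varphi_2\to\psi)$ for some $\varphi_i\in\Th(M_i)$ and some $\sigma_2$-sentence $\psi\notin\Th(M_2)$. An interpolant is forced in $M_1$, hence in $M_2$, a contradiction.
\end{proof}

We say that we \emph{amalgamate $M_1$ into $M_2$} over $\sigma_1\cap\sigma_2$. As only theories matter, we often keep the name $M_2$ for the result.

\paragraph{Several sorts.}
Let $M$ be a model with finitely many sorts, possibly empty. Let $M^+$ be the one-sorted model on the disjoint union of these sorts and two dummy elements, with a unary predicate for each sort and each dummy. The predicates of $M$ are false on ill-sorted tuples. Splitting quantifiers into cases translates sentences about $M^+$ into sentences about $M$. Note that duplicating an element does not change the theory of a model. From now on, we call $M$ an \emph{$L$-model} if $M^+$ is one.

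\begin{lemma}\label{lem:sorts}
The closure properties above and Lemma~\ref{lem:amalg} hold with several sorts. Moreover, $L$-models are closed under forgetting a sort, replacing two sorts by their sum, and replacing a sort by a decidable subset. An $L$-model with one sort, inhabited at the root, forces all formulas of $L$.
\end{lemma}

\begin{proof}
The three operations on sorts are substitutions in $M^+$, under which discarded elements become duplicates of a dummy. For the last claim, use a substitution that makes the dummies duplicates of an element of the root.

It remains to check amalgamation. We can increase the number of dummies by amalgamating, over the predicate of one dummy, a classical structure in which this predicate is split into several parts. So give both $M_1^+$ and $M_2^+$ an additional dummy $*_X$ for each sort $X$ of either signature. Add to the common signature a predicate for each set $X\cup\{*_X\}$, reading $X$ as empty in a model that lacks it. In the common reduct, the elements of an unshared sort $X$ are duplicates of $*_X$. Hence Lemma~\ref{lem:amalg} applies, and distinct sorts are disjoint in the amalgam.
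\end{proof}

\paragraph{Classical reducts.}
A reduct is \emph{classical} if all its formulas are decidable. Its theory is then that of an ordinary structure. Ordinary structures will carry an equality predicate, respected by all other predicates.

Suppose that a signature consists of a classical part and some letters. By induction, every formula is equivalent to a case distinction over classical formulas whose values are propositional formulas. So the theories of the two parts determine the theory of the whole. Similarly, two classical reducts with disjoint sorts are jointly classical.

Every ordinary structure is an $L$-model, since $L\subseteq\CQC$. We can therefore \emph{enrich} a classical reduct: take an ordinary structure with the same theory, expand it in any way, and amalgamate it into our model. Two instances will recur.
\begin{itemize}
\item Given an infinite discrete order with a least element $0$, we can add a \emph{cut}, that is, a non-empty initial segment without a greatest element. It can be taken inside any given definable set containing $0,1,2,\dots$.
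\item Given the limit of the finite substructures of a structure $\fB$, we can add a decidable substructure with the theory of $\fB$, because $\fB$ embeds in this limit.
\end{itemize}

\begin{lemma}\label{lem:constant}
Every model with constant domain on a finite frame for $\Lambda$ is an $L$-model.
\end{lemma}

\begin{proof}
It suffices to treat one-sorted models in the original sense, and apply the result to $M^+$. Erasing variables and quantifiers sends $L$ into $\Lambda$. So the frame, with a one-element domain and a letter $p_w$ for each up-set ${\uparrow}w$, is an $L$-model. Amalgamate into it the ordinary structure that has a predicate $R_w$ for the extension of $R$ at $w$, for all $R$ and $w$. Defining $R$ as $\bigvee_w(p_w\wedge R_w)$ gives the theory of the original model.
\end{proof}

\section{Growth of domains}\label{sec:growth}

We now show that amalgamating models with constant domain usually produces new individuals.

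\begin{definition}
The logic $L$ has \emph{growth} if some $L$-model has a sort that is empty at the root, but not at every world.
\end{definition}

\begin{lemma}\label{lem:growth}
If $L$ does not prove $O$, then it has growth. If $L$ has growth, then:
\begin{enumerate}
\item to any $L$-model we can add a sort that is inhabited exactly where a given sentence holds;
\item every model with finite domains on a finite frame for $\Lambda$ is an $L$-model.
\end{enumerate}
\end{lemma}

\begin{proof}
If $O\notin L$, some one-sorted model of $L$ has a decidable predicate $Y$ such that $\exists xY$ is not decidable. Amalgamate a two-element ordinary structure into it. The elements of the root satisfy $\neg Y$, so this splits $\neg Y$ into two dummies, and $Y$ becomes a sort as required.

Now let $Y$ witness growth, and let $p$ say that $Y$ is inhabited. We first arrange that $p$ is dense and not forced. If $\neg\neg p\to p$ fails, pass to a generated submodel. Otherwise $p$ has the theory of one top in a fork with two tops, and so does $\neg p$. Amalgamating two copies over $p$ gives sorts inhabited exactly on $p$ and on $\neg p$, and we take their sum.

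For (1), given a sentence $\theta$, amalgamate this model into the given one, identifying $p$ with $\theta\vee\neg\theta$. Then restrict $Y$ to the decidable subset defined by $\theta$. For (2), start from the frame with a letter for each up-set, add one such sort for each name, and take sums.
\end{proof}

\begin{proposition}\label{prop:growth}
If $\Lambda\subseteq\Lambda_\infty$ or $\Lambda\subseteq\LC$, then $L$ has growth.
\end{proposition}

\begin{proof}
In each case we find $L$-models $M_1,M_2$ with a decidable unary predicate $X$ and an unforced sentence $q$, having two properties. Some sentence $\theta(X)$ is forced in $M_1$ but not in $M_2$. The theories become equal when $X$ is dropped from the signature and replaced by the predicate $X\vee q$.

This suffices. Rename $X$ as $X_i$ in $M_i$, and amalgamate $M_1$ into $M_2$. Then $X_1$ and $X_2$ agree at the root, where $q$ fails, but they do not agree everywhere. The subset on which they differ witnesses growth.

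\emph{Forks.} For $n\ge2$, take a constant domain of size $2n$ with a subset $X$ of size $n$. Take one top for each non-empty proper subset $Y$. A predicate $Q$ is empty at the root and equal to $Y$ at the top $Y$, and $q$ holds at the tops. In the signature $\{Q,q,X\vee q\}$, the truth of a formula at a top depends only on which of its parameters satisfy $Q$. On any $n$ parameters, some other top agrees with the top $X$. Hence deleting the top $X$ does not affect formulas with at most $n$ variables. Let $M_1$ and $M_2$ be the limits, along the same ultrafilter, of the models without and with that top. Take $\theta=\neg\forall x(Qx\leftrightarrow Xx)$.

\emph{Chains.} A \emph{clock} is an $L$-model with a classical reduct $(A,<,X)$ and a predicate $\Cl$, as follows. The order is discrete with endpoints $0$ and $\infty$, and $X$ is a cut; this theory is complete. The sentence $q=\Cl(1)$ is not forced, and the following are forced, for $a<b$:
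\[ \Cl(0),\qquad\neg\Cl(\infty),\qquad\Cl(b)\to\Cl(a),\qquad(\Cl(a)\to\Cl(b))\to\Cl(b). \]
To obtain one, take the frame $0<\dots<n$ with domain $\{0,\dots,n+1\}$, let $\Cl(a)$ hold at $w$ when $a\le w$, pass to the limit, and add a cut.

All clocks have the same theory in the signature $\{<,\Cl,X\vee q\}$. Indeed, every formula $\varphi(\bar a)$ is equivalent to $\Cl(v_\varphi(\bar a))$, where $v_\varphi$ is definable in $(A,<,X)$, and $\max(v_\varphi,1)$ in $(A,<)$, independently of the clock. Conjunction and disjunction give maxima and minima. The value $v_{\varphi\to\psi}$ is $0$ if $v_\varphi\ge v_\psi$, and $v_\psi$ otherwise. Quantifiers give the greatest and least value, which exist because the values above $1$ form a set definable in $(A,<)$.

Let $\theta$ be $\forall a(Xa\to\Cl(a))\to\exists a(\neg Xa\wedge\Cl(a))$. For $M_2$, add to a clock a second cut $X'\supsetneq X$ and delete $X'\setminus X$. The result is a clock. It refutes $\theta$ at any world that forced $\Cl(a)$ but not $\Cl(a+1)$ for a deleted $a$.

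For $M_1$, take two clocks $\Cl'$ and $\Cl''$. Define a letter $g$ as $\forall a(Xa\to\Cl'(a))$ in the first and as $\exists a(\neg Xa\wedge\Cl''(a))$ in the second. It is dense and unforced in both, so we can amalgamate the second into the first over $(A,<,X)$ and $g$. Let $\Cl$ be $\Cl'$ on $X$ and $\Cl''$ outside $X$. For $a\in X$ and $b\notin X$ we have $\Cl(b-1)\to g$ and $g\to\Cl(a)$, from which the clock axioms follow. This clock forces $\theta$.
\end{proof}

\section{The propositional part}\label{sec:prop}

Growth eliminates two logics from Maksimova's list.

\begin{proposition}\label{prop:five}
The logic $\Lambda$ is neither $\LC$ nor $\KC$.
\end{proposition}

\begin{proof}
In both cases $L$ would have growth, so Lemma~\ref{lem:growth}(2) applies.

Suppose that $\Lambda=\LC$. Consider the chain $\dots<v_2<u_2<v_1<u_1<v_0$ with a predicate $P$. An element $e$ exists and satisfies $P$ everywhere. An element $a_n$ appears at $u_n$ and satisfies $P$ from $v_{n-1}$ on. Form $M_n$ and $M'_n$ by putting a new root, with domain $\{e\}$, below ${\uparrow}u_n$ and below ${\uparrow}v_n$ respectively. Let $q$ hold off the root. By persistence, a formula with parameter $e$ has the same truth value at $u_n$ and at $v_n$ for all large $n$. By induction on formulas, the same is then true at the two roots. So the limits $M$ and $M'$, along the same ultrafilter, have the same $\{P,q\}$-theory.

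Let $p$ hold from $v_{n-1}$ on in $M_n$, and let $p'$ hold from $u_n$ on in $M'_n$. Then
\begin{align*}
M&\text{ forces } q\to\exists x(Px\to p)\text{ and }(q\to p)\to q,\\
M'&\text{ forces }\forall x(Px\vee p')\text{ and }(q\to p')\to q.
\end{align*}
An amalgam forces $q\to p\vee p'$ and does not force $q$. It therefore forces neither $p\to p'$ nor $p'\to p$, a contradiction.

Suppose that $\Lambda=\KC$. Take the four-element diamond, with letters for its up-sets. Take a sort that is empty at the root and equal to $\{0,1\}$ elsewhere, with its equality predicate. A predicate $P$ is $\{0\}$ at the left world and $\{0,1\}$ at the top. At the right world it is $\{0\}$ in $M$ and $\{1\}$ in $M'$. These models have isomorphic unravellings, and hence the same theory. Let $X$ in $M$, and $X'$ in $M'$, be the decidable predicate $\{0\}$, and amalgamate.

The amalgam has a world whose letters are those of the left world. An element satisfying $P$ there satisfies $X\wedge X'$. In the same way, some world has an element satisfying $X\wedge\neg X'$. Since $X$ has at most one element, the first world forces $\theta=\exists x(Xx\wedge X'x)$ and the second forces $\neg\theta$. This refutes $\neg\theta\vee\neg\neg\theta$.
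\end{proof}

\section{Approximations}\label{sec:approx}

We now pass from finite models to arbitrary ones, at first ignoring universal quantifiers. In the rest of the paper, $T$ is the theory of a model with finitely many sorts. Our notation suppresses the sorts of $T$, and constructions are carried out sort by sort.

\begin{definition}
An \emph{approximation} of $T$ is a model with the same sorts and a predicate $[\varphi](\bar x)$ for each formula $\varphi(\bar x)$, such that:
\begin{enumerate}
\item $[-]$ commutes with $\bot,\wedge,\vee,\to,\exists$ and substitution of variables;
\item $[\varphi]$ is forced whenever $T$ proves $\varphi$;
\item $[\varphi]$ is not forced when $\varphi$ is a sentence outside $T$.
\end{enumerate}
\end{definition}

An approximation forces $[\forall x\varphi]\to\forall x[\varphi]$, but perhaps not the converse. For an atomic formula $R$ we write $R$ for $[R]$. With this reading, an approximation forces every consequence of $T$ whose universal quantifiers are all outermost.

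\begin{proposition}\label{prop:approx}
Suppose that $L$ has growth. Let $T$ be the theory of a model whose frame is a tree of height at most $\omega$ and validates $\Lambda$. Then some $L$-model is an approximation of $T$.
\end{proposition}

\begin{proof}
A \emph{partial element} of the model is a compatible choice of an element at each world of an up-set. Every up-set is a disjoint union of cones. So, for a formula $\varphi(x,\bar y)$ and partial elements $\bar\jmath$, there is a partial element $j$ that witnesses $\exists x\varphi(x,\bar\jmath)$ wherever $\bar\jmath$ exists and this formula holds. Write $S_\varphi(j,\bar\jmath)$ for this relation, and let $\fB$ be the ordinary structure of partial elements with the relations $S_\varphi$.

Fix a finite substructure $\fB_0$ and finitely many formulas. Introduce letters for ``$j$ exists'' and for ``$\bar\jmath$ exists and $\varphi(\bar\jmath)$'', with $j,\bar\jmath$ in $\fB_0$. Consider the instances over $\fB_0$ of conditions (1)--(3) for these formulas, each under the hypothesis that its parameters exist. Replace $[\exists x\varphi]\to\exists x[\varphi]$ by the statements that $j$ is a witness, for all $j,\bar\jmath$ in $\fB_0$ with $S_\varphi(j,\bar\jmath)$. These are finitely many propositional conditions, satisfied on a frame for $\Lambda$. By the finite model property, they are satisfied on a finite one.

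On this finite frame, take the constant structure $\fB_0$, a sort consisting of the $j$ that exist, and the relation giving each element of this sort its index in $\fB_0$. This is an $L$-model by Lemma~\ref{lem:growth}. Pass to the limit, add a decidable substructure with the theory of $\fB$, and keep the elements whose index lies in it. Since $\fB$ satisfies $\forall\bar\jmath\,\exists j\,S_\varphi(j,\bar\jmath)$, existential formulas now have witnesses.
\end{proof}

\begin{corollary}\label{cor:depth-two}
If $\Lambda=\Lambda_k$ and $L$ has growth, then $L\subseteq\bH_k$.
\end{corollary}

\begin{proof}
Let $T$ be the theory of a model on a fork with at most $k$ tops, with a letter $q$ true exactly at the tops. For every $\varphi$, it proves
\[ \forall x\varphi\ \vee\ \exists x(\varphi\to q)\ \vee\ (\neg\exists x\neg\varphi\to q)
\qquad\text{and}\qquad q\wedge\neg\exists x\neg\varphi\to\forall x\varphi. \]
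Hence any approximation forces $\forall x[\varphi]\to[\forall x\varphi]$, and so has theory $T$. By Proposition~\ref{prop:approx}, the given model forces $L$. We conclude by Lemma~\ref{lem:fork}.
\end{proof}

\section{The decision lemma}\label{sec:decision}

In this section and the next, $\Lambda=\IPC$. In particular $L$ has growth. We show here that a model can be made to choose an element of an infinite set on entering a given up-set, and that every choice is compatible with keeping a given formula false.

For a model $A$ with an unforced letter $\Exit$, let $A^\circ$ be the submodel of worlds not forcing $\Exit$. Its theory can be read off from $\Th(A)$ by Friedman's translation, which adds the disjunct $\Exit$ to atomic formulas, to $\bot$ and to existential formulas. A \emph{coherent axiom} is an implication between formulas built with $\top,\bot,\wedge,\vee,\exists$. Such an axiom can be checked one world at a time.

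\begin{lemma}\label{lem:decision}
Let $A$ be an $L$-model with inhabited sorts, in which $(\Exit,\End)$ is a three-element chain. Let $\mathcal X$ be a set of atomic formulas $\chi$ such that $A$ forces
\[ (\Exit\to\chi\vee\End)\to\chi\vee\Exit. \]
Then there is an $L$-model $A^*$, with in addition an infinite classical set $W$, a predicate $\Pick$ on $W$ and a letter $\Late$, such that:
\begin{enumerate}
\item $(A^*)^\circ$ and $A^\circ$ have the same theory in the signature of $A$;
\item every coherent axiom forced in $A$ is forced in $A^*$;
\item $(\Exit,\Late)$ is a three-element chain, $\Pick$ has at most one element, and $\Exit\leftrightarrow\exists w\,\Pick(w)$ is forced;
\item $(\Pick(w)\to\chi\vee\Late)\to\chi\vee\Exit$ is forced for all $\chi\in\mathcal X$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $W=\{1,\dots,n\}$ and take a limit. Let $F$ consist of a root below $n$ disjoint two-element chains. Let $\Exit$ hold off the root, $\Late$ at the maximal points, and $\Pick_j$ on the $j$th chain. For $i\le n$, interpret $\End$ in $F$ as $\Late\vee\bigvee_{j\ne i}\Pick_j$. Then $(\Exit,\End)$ is a three-element chain, and we amalgamate $F$ into $A$ to obtain $A_i$.

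Let $\sigma$ consist of the sorts of $A$, the predicates $P\vee\Exit$ for $P$ in $A$, and the letters $\Exit,\Late,\Pick_j$. We claim that all $A_i$ have the same $\sigma$-theory. Where $\Exit$ holds, a $\sigma$-formula $\varphi$ is equivalent to the propositional formula $\varphi''$ obtained by replacing each $P\vee\Exit$ by $\top$ and dropping quantifiers. Every other world has the propositional theory of the root of $F$. At these worlds, $\varphi$ is equivalent to a formula $\varphi'$ of $A$, defined as follows. The three kinds of letters become $\bot$, the other atoms are unchanged, and the translation commutes with $\wedge,\vee,\exists$. Finally,
\begin{align*}
(\varphi\to\psi)'&=\varphi'\to\psi'\vee\Exit&&\text{if $F$ forces }\Exit\to(\varphi''\to\psi''),\\
(\forall x\varphi)'&=\forall x(\varphi'\vee\Exit)&&\text{if $F$ forces }\Exit\to\varphi'',
\end{align*}
and these translations are $\bot$ otherwise. Nothing here depends on $i$, which proves the claim.

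Rename each predicate $P\neq\Exit$ of $A$ as $P_i$ in $A_i$, and amalgamate all the $A_i$ over $\sigma$. Define
\[ P=\bigwedge_iP_i\ \vee\ \bigvee_i(\Pick_i\wedge P_i). \]
Outside $\Exit$, this agrees with every $P_i$, and on $\Pick_i$ it agrees with $P_i$. This gives (1)--(3). For (4), suppose that $\chi(\bar a)$ and $\Exit$ fail at a world. By the hypothesis on $A_i$, some later world forces $\Exit$ but neither $\chi_i(\bar a)$ nor $\End_i$. It forces $\Pick_i$, but neither $\chi(\bar a)$ nor $\Late$.
\end{proof}

\section{Universal quantifiers}\label{sec:universal}

Our goal in this section is to prove that $L\subseteq\bH$. Counterexamples to universal formulas become parameters of further universal formulas, so we organize them into levels.

\begin{definition}
A \emph{request} for $T$ is of one of the following kinds:
\begin{itemize}
\item an \emph{open $\exists$-request} is a formula $\alpha(x,\bar y)$;
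\item an \emph{open $\forall$-request} is a formula $\alpha(x,\bar y)$ such that $T$ proves $\neg\neg\forall x\alpha$;
\item a \emph{closed $\exists$-request} is a formula $\alpha(x)$;
\item a \emph{closed $\forall$-request} is a formula $\alpha(x)$ with a sentence $\varepsilon$, its \emph{guard}, such that $T$ proves $\varepsilon\to\neg\neg\forall x\alpha$.
\end{itemize}
In an approximation, an $\exists$-request is \emph{answered in} $D$ if $[\exists x\alpha]\to\exists x{\in}D\,[\alpha]$ is forced. A $\forall$-request is answered in $D$ if $\forall x{\in}D\,[\alpha]\to[\forall x\alpha]$ is forced, under the hypothesis $[\varepsilon]$ in the closed case.

A \emph{family} is a finite set of closed $\forall$-requests such that $T$ proves $\varepsilon\wedge\varepsilon'\to\forall x\alpha\vee\forall x\alpha'$ for any two distinct members. A \emph{problem of rank $r$} consists of $T$, finitely many requests of the first three kinds, and a list of $r$ families.

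A \emph{solution of height $m$} is an $L$-model that approximates $T$, with decidable predicates $D_0\subseteq\dots\subseteq D_m$. The closed requests must be answered in $D_0$. For $j<m$, the open requests with parameters in $D_j$ must be answered in $D_{j+1}$.
\end{definition}

\begin{proposition}\label{prop:solution}
Every problem has a solution of every height.
\end{proposition}

\begin{proof}
We use lexicographic induction on the height $m$, the rank $r$, and the size of the last family. If $m=r=0$, apply Proposition~\ref{prop:approx} to a canonical tree, and let $D_0$ be everything.

Suppose that $r=0$ and $m>0$. For each closed $\exists$-request, expand a canonical tree by a predicate $c$ with at most one element, which selects a witness wherever there is one. We define a problem for the expanded theory. It keeps the open requests, and has each $c$ as a closed $\exists$-request. For each open request $\alpha(x,\bar y)$ and each tuple $\bar c$ of the new predicates, it has the closed request $\exists\bar y(\bar c(\bar y)\wedge\alpha)$ of the same kind. In the universal case, this request has guard $\exists\bar y\,\bar c(\bar y)$ and forms a family by itself.

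Take a solution of height $m-1$, with levels $D'_j$. By Lemma~\ref{lem:growth}(1), add for each $c$ a duplicate of its element, existing exactly where $\exists x\,c(x)$ holds. Let $D_0$ consist of these duplicates, and put $D_{j+1}=D_0\cup D'_j$. This solves the original problem.

An empty last family can be dropped. So let $\rho=(\varepsilon,\alpha)$ belong to the last family, and put
\[ \gamma=\forall x\alpha\vee\neg\varepsilon. \]
Then $T$ proves $\neg\neg\gamma$, and $\rho$ is answered wherever $[\gamma]$ holds. We may thus assume that $\gamma\notin T$.

We will build separately the parts of the solution where $\gamma$ fails and where it holds. In the first part we supply counterexamples to $\alpha$ along a cut in a sequence of stages. Once the cut is passed, $\gamma$ must hold. As there is no last stage before this happens, we need ways of making $\gamma$ true that do not depend on knowing the stage. These are the plans below.

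\paragraph{Plans.}
Fix a countable $T$-structure whose true sentences are exactly $T$. A \emph{node} is a finite sequence of morphisms starting there, between countable $T$-structures in which $\gamma$ fails. Each structure after the first may be marked, provided that it is $\gamma$-maximal and satisfies $\varepsilon$. We take underlying sets inside a fixed countable set, so the nodes form a tree. Write $M_w$ for the last structure of $w$, and call $w$ a \emph{tick} if that structure is marked.

A \emph{plan} $\pi$ assigns to each node $w$ a morphism $h^\pi_w\colon M_w\to N^\pi_w$ with $N^\pi_w\models\gamma$, subject to the following condition. If $u\le w$ is a tick, then $N^\pi_u=N^\pi_w$, and $h^\pi_u$ is the restriction of $h^\pi_w$ to $M_u$.

Let $v$ be a node and $g\colon M_v\to M'$ a morphism with $M'\models\gamma$. We claim that there is a plan $\pi$ such that
\begin{equation}\label{eq:plan}
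\text{if $w\ge v$ and $M_v\to M_w$ is elementary, then $h^\pi_w$ and $g$ induce the same type over $M_v$.}
\end{equation}
Let the \emph{base} of $w$ be the greatest $u<w$, if there is one, such that either $u$ is a tick, or $u=v$ and $M_v\to M_w$ is elementary. The links from bases to nodes form a forest of elementary morphisms. For each tree of this forest we build a cocone with vertex $N\models\gamma$. For the tree containing $v$, start with $g$ and its restrictions to the iterated bases of $v$. For any other tree, start with a morphism from its root to a structure satisfying $\gamma$, which exists by density. Add the remaining nodes one at a time, each after its base, extending $N$ elementarily by (F3), and using (F2) at limit steps. Every tick below $w$ is an iterated base of $w$, and so is $v$ if $v<w$ and $M_v\to M_w$ is elementary. This proves the claim.

Choose one such plan for each $v$ and each $g$ with countable codomain, and let $\Pi$ be the set of these plans.

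\paragraph{The model before the exit.}
Let $\fB$ be the ordinary structure with sorts for the natural numbers, the nodes, the names in the tree of nodes, the plans in $\Pi$, the structures $N^\pi_w$, and their elements. Its relations describe the orders, births, ticks and their number along a path, the maps $h^\pi_w$, and satisfaction of each formula in $M_w$ and in $N^\pi_w$. We add a predicate for each definable relation, so that its theory is given by coherent axioms.

We define a model $E$. Its worlds are the nodes, together with two further worlds $w<w'<w''$ above each node $w$. Its sorts are the names and a constant copy of $\fB$, with a relation linking each name to its copy. Its other predicates are as follows; unless stated otherwise, they have the same value at $w$, $w'$ and $w''$.
\begin{itemize}
\item $P_\varphi(\bar x)$ holds at $w$ if $M_w\models\varphi(\bar x)$.
\item $\Stop$ holds at $w'$ and $w''$, and $\End$ holds at $w''$.
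\item $\Tick(t)$ holds at $w$ if there are at least $t$ ticks $u\le w$. We put $\tau_t=\Tick(t)\vee\Stop$.
\item $\Fix(u)$ holds at $w$ if $u\le w$ is a tick. In addition, $\Fix(w)$ holds at $w'$ and $w''$.
\item $\Good_\chi(\bar x,\pi)$ holds at $w$ if $N^\pi_u\not\models\chi(h^\pi_u\bar x)$ for every node $u\ge w$ with $M_u\not\models\gamma\to\chi(\bar x)$.
\item For each child $w$ of a $t$th tick, choose a name $x$ born at $w$ with $M_w\not\models\alpha(x)$, if there is one. Then $\Wit(t,x)$ holds from $w$ on.
\end{itemize}
The model $E$ forces the following formulas, as well as \eqref{e:all} with $\Stop$ in place of $\tau_t$:
\begin{gather}
(P_\varphi\to P_\psi\vee\tau_t)\to P_{\varphi\to\psi\vee\gamma}\vee\tau_t,\label{e:imp}\\
\forall x(P_\varphi\vee\tau_t)\to P_{\forall x(\varphi\vee\gamma)}\vee\tau_t,\label{e:all}\\
(\exists\pi\,\Good_\chi\to P_{\gamma\to\chi}\vee\tau_t)\to P_{\gamma\to\chi}\vee\tau_t,\label{e:good}\\
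P_\varepsilon\wedge\bigl(\exists x\,\Wit(t,x)\to\exists x(\Wit(t,x)\wedge P_\alpha)\vee\tau_{t+1}\bigr)\to\tau_t,\label{e:wit}\\
(\Stop\to P_\varphi\vee\End)\to P_\varphi\vee\Stop.\label{e:stop}
\end{gather}
To check this, start at a node $w$ where the conclusion fails. For \eqref{e:imp} and \eqref{e:all}, move to an unmarked child given by (F1). For \eqref{e:good}, move to an unmarked child $v$ that is $(\gamma\vee(\gamma\to\chi(\bar x)))$-maximal, and apply \eqref{eq:plan} to a morphism making $\gamma$ true and leaving $\chi(\bar x)$ false. For \eqref{e:wit}, move to a $t$th tick, then to an unmarked child with a counterexample to $\alpha$; here $\gamma$ still fails because $\varepsilon$ holds. For \eqref{e:stop}, move to $w'$.

Say that a tuple of names, possibly empty, is \emph{settled at} $u$ if $\Fix(u)$ holds and all its entries are born at or below $u$. Then $E$ also satisfies the following coherent axioms.
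\begin{itemize}
\item[(C1)] Of two distinct nodes satisfying $\Fix$, one is a tick below the other.
\item[(C2)] If $\bar x$ is settled at $u$, then $P_\varphi(\bar x)$ holds if and only if $M_u\models\varphi(\bar x)$.
\item[(C3)] If $\bar x$ is settled at $u$, $\Good_\chi(\bar x,\pi)$ holds and $N^\pi_u\models\chi(h^\pi_u\bar x)$, then $P_{\gamma\to\chi}(\bar x)$ holds.
\end{itemize}

For each $n$, we define a problem for $\Th(E)$, with $t$ ranging over $1,\dots,n$.
\begin{itemize}
\item Each $\exists$-request $\beta$ becomes $P_\beta$, and we add the closed $\exists$-requests $\Wit(t,x)$.
\item Each open $\forall$-request $\beta$ gives the requests $P_\beta\vee\tau_t$.
\item Each member $(\varepsilon',\beta)$ of one of the first $r-1$ families gives the requests $(P_{\varepsilon'}\wedge\Tick(t-1),\,P_\beta\vee\tau_t)$.
\item Each member $(\varepsilon',\beta)\ne\rho$ of the last family becomes $(P_{\varepsilon'},\,P_\beta\vee\Stop)$.
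\end{itemize}
These are requests because $\Stop$ is dense. Each family gives a family: in the third item, the guard can only hold without the universal formula where there are exactly $t-1$ ticks. The last family has shrunk, so there is a solution of height $m$. In it, the requests of the third item are answered even without the guard $\Tick(t-1)$, with the right-hand side of \eqref{e:all} as conclusion. To see this at a given world, use the least $t$ for which $\Tick(t)$ fails.

Take the limit of these solutions, with a predicate for $t\le n$, and add a cut $I$ inside this predicate. All the requests above are then answered for every positive $t\in I$. Define
\[ \Exit=\forall t{\in}I\ \tau_t. \]
It is not forced, since $\tau_1$ is not. Delete the names born at a node whose number of ticks is not in $I$. This condition is decidable, and such names only exist where $\Exit$ holds. Call the resulting $L$-model $A$. In $E$, a tuple born at nodes with fewer than $t$ ticks, with $t\ge1$, is settled as soon as $\tau_t$ holds. Hence $A$ satisfies (C1)--(C3) and:
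\begin{itemize}
\item[(C4)] If $\Exit$ holds, then every tuple of names is settled at some node.
\end{itemize}

Every world of $A^\circ$ is a $T$-structure under the predicates $P_\varphi$, and the $\exists$-requests are answered there. Moreover, $A^\circ$ forces
\begin{gather}
(P_\varphi\to P_\psi)\to P_{\varphi\to\psi\vee\gamma},\label{a:imp}\\
\forall x{\in}D\,P_\beta\to P_{\forall x(\beta\vee\gamma)},\label{a:all}\\
(\exists\pi\,\Good_\chi\to P_{\gamma\to\chi})\to P_{\gamma\to\chi},\label{a:good}\\
\neg(P_\varepsilon\wedge\forall x{\in}D_0\,P_\alpha).\label{a:wit}
\end{gather}
In \eqref{a:all}, $\beta$ is any $\forall$-request other than $\rho$, taken with its guard or its condition on parameters, and $D$ is the level in which it must be answered.

Indeed, consider a world of $A^\circ$. We may assume that some $t\in I$ exists there for which $\tau_t$ fails. If not, all its tuples of names are settled, so by (C2) their $P$-values never change, and we move to a later world with such a $t$. Now \eqref{e:imp}, \eqref{e:good}, \eqref{e:wit} and the requests indexed by $t$ supply the required counterexamples at worlds where $\tau_{t+1}$ fails, and these lie in $A^\circ$. This leaves the other members $(\varepsilon',\beta)$ of the last family. For these we get a world where $P_{\varepsilon'}$ holds, while $\Stop$ and some $P_\beta(x)$ fail. The definition of a family then shows that $P_\varepsilon$ fails, since $P_\gamma$ never holds. So $\Tick(1)$ fails, and this world too lies in $A^\circ$.

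By \eqref{e:stop}, Lemma~\ref{lem:decision} applies to $A$, with $\mathcal X$ the set of all $P_\varphi$. Before applying it, we name the complements of the $D_j$, so that their decidability is coherent. We also add a dummy name to each sort, to be deleted afterwards. We obtain $A^*$, which keeps (C1)--(C4), the classical theory of $\fB$, and the properties of $A^\circ$. Enriching by a surjection $W\to\Pi$, we may regard $\Pick$ as a predicate on plans.

\paragraph{The models after the exit.}
Let $N$ be one of the structures $N^\pi_w$, and let $F\subseteq N$ be finite. Below the canonical tree of $N$, put a new root with empty sorts, at which all letters fail. Let $\Exit$ hold off this root, and $\Late$ strictly above the node $N$. For $a\in F$, let $c_a$ be the singleton of $a$.

Consider the following problem for the theory of this model. Take the original requests except $\rho$, add the conjunct $\Exit$ to each guard, and add the closed $\exists$-requests $c_a$. By induction, it has a solution of height $m$, in which $(\Exit,\Late)$ is a three-element chain.

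Let $\fB_0$ be a finite substructure of $\fB$. Take such a solution for each $N$ in $\fB_0$, where $F$ is the set of elements of $N$ in $\fB_0$. Amalgamate them over $\Exit$ and $\Late$, add $\fB_0$ as a constant structure, and form the sum of the solutions, indexed by $N$. This gives predicates $[\varphi](N,\bar y)$, $c(a,y)$ and $D_j(y)$. Now pass to the limit over $\fB_0$, add a decidable substructure with the theory of $\fB$, and restrict to it and to the elements indexed in it. We obtain an $L$-model $B$, with a classical reduct having the theory of $\fB$, in which the following hold for every index $N$.
\begin{itemize}
\item[(B1)] Elements of index $N$ only exist where $\Exit$ holds. On $\Exit$, they satisfy conditions (1) and (2) for an approximation of $T$, the predicate $[\gamma](N)$ holds, and all requests other than $\rho$ are answered.
\item[(B2)] On $\Exit$, each $a\in N$ has some $y\in D_0$ of index $N$ with $c(a,y)$. All elements $y$ with $c(a,y)$ have index $N$ and are indistinguishable by the predicates $[\varphi]$.
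\item[(B3)] Suppose that $\Exit$ and $c(\bar a,\bar y)$ hold. If $N\models\varphi(\bar a)$, then $[\varphi](N,\bar y)$ holds. If not, then $[\varphi](N,\bar y)\to\Late$ holds.
\end{itemize}

\paragraph{Gluing.}
Amalgamate $B$ into $A^*$ over $\fB$, $\Exit$ and $\Late$. At a world forcing $\Exit$, a unique plan $\pi$ is picked. By (C1), (C4) and the definition of a plan, $N=N^\pi_u$ is independent of the node $u$ satisfying $\Fix$. We call $N$ the \emph{selected} index. Likewise, for a name $x$, the element $a=h^\pi_u(x)$ is independent of the node $u$ at which $x$ is settled. A \emph{representative} of $x$ is an element $y$ with $c(a,y)$. Both notions are defined by existential formulas.

We define the solution $Z$. Its sort is the sum of the names and of the elements of $B$ whose index is selected. The latter condition is decidable, as these elements only exist on $\Exit$. The levels $D_j$ are those of the two summands. Let $[\varphi](\bar z)$ hold if either
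\begin{itemize}
\item $\bar z$ consists of names and $P_\varphi(\bar z)$ holds, or
\item $\Exit$ and $[\varphi](N,\bar y)$ hold, where $N$ is selected and $\bar y$ is obtained from $\bar z$ by replacing names by representatives.
\end{itemize}
This is an $L$-model. On $\Exit$, the first alternative implies the second, by (C2), (C4) and (B3). So there $Z$ is the selected part of $B$, with some elements of $D_0$ duplicated. On $\Exit$ it therefore satisfies all the conditions, including $\rho$, since $[\gamma]$ holds.

Outside $\Exit$, the model $Z$ agrees with $(A^*)^\circ$. In particular its root has the right sentences, and the $\exists$-requests are answered. The request $\rho$ is answered by \eqref{a:wit}. It remains to find counterexamples for implications and for the other $\forall$-requests.

Let $\chi$ be $\varphi\to\psi$ or $\forall x\beta$, and suppose that $\Exit$ and $P_\chi(\bar x)$ fail at a world. Let $\chi'$ be $\varphi\to\psi\vee\gamma$ or $\forall x(\beta\vee\gamma)$ respectively. If $P_{\chi'}(\bar x)$ fails, then \eqref{a:imp} or \eqref{a:all} gives a counterexample. Otherwise $P_{\gamma\to\chi}(\bar x)$ fails, because $\chi'\wedge(\gamma\to\chi)$ implies $\chi$. By \eqref{a:good}, at some later world outside $\Exit$ it still fails, and $\Good_\chi(\bar x,\pi)$ holds for some $\pi$. By Lemma~\ref{lem:decision}(4), a still later world picks $\pi$, while $P_{\gamma\to\chi}(\bar x)$ and $\Late$ fail. By (C3), (C4) and (B3), the predicate $[\chi](\bar x)$ fails there. As this world forces $\Exit$, it sees a counterexample. This completes the induction.
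\end{proof}

\begin{theorem}\label{thm:max}
If $L$ has interpolation and its propositional part is $\IPC$, then $L\subseteq\bH$.
\end{theorem}

\begin{proof}
Let $\theta\notin\bH$ be a sentence, and let $T$ be the theory of a model of $\bH$ refuting $\theta$. For each subformula $\exists x\varphi$ of $\theta$, take the open $\exists$-request $\varphi$. For each subformula $\forall x\varphi$, take the open $\exists$-request $\neg\varphi$ and the open $\forall$-request $\varphi\vee\neg\varphi$. The latter is a request because $T$ contains $K$. Add the closed $\exists$-request $\top$.

For each $m$, take a solution of height $m$, add the constant order $\{0,\dots,m\}$, and combine the levels into a predicate $D(j,x)$. Pass to the limit and add a cut $I$. Every element has either no level or a least one, so the union of the levels in $I$ is decidable. Restrict to this union. We obtain an inhabited $L$-model in which all the requests are answered for all parameters.

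Intuitionistically, $\forall x\varphi$ is equivalent to $\forall x(\varphi\vee\neg\varphi)\wedge\neg\exists x\neg\varphi$. So, by induction, each subformula $\varphi$ of $\theta$ is equivalent to $[\varphi]$ in this model. Thus it refutes $\theta$, and $\theta\notin L$.
\end{proof}

\section{The classification}\label{sec:class}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
If an intermediate predicate logic $L$ has interpolation, then $L+K$ is one of
\[ \bH,\quad\bH_\infty,\quad\bH_2,\quad\bH_1,\quad\bC_2,\quad\bC_1,\quad\CQC. \]
These seven are exactly the intermediate predicate logics that contain $K$ and have interpolation.
\end{theorem}

\begin{proof}
By Maksimova's theorem and Proposition~\ref{prop:five}, the propositional part $\Lambda$ is $\CPC$, $\IPC$ or some $\Lambda_k$. In the first case $L=\CQC$. In the second, $L+K=\bH$ by Theorem~\ref{thm:max}.

Let $\Lambda=\Lambda_k$. If $L$ has growth, then $L+K=\bH_k$ by Corollary~\ref{cor:depth-two}. If not, then $k\le2$ by Proposition~\ref{prop:growth}, and $L$ proves $O$ by Lemma~\ref{lem:growth}. Hence $L+K\supseteq\bH_k+O=\bC_k$, and the converse inclusion follows from Lemma~\ref{lem:constant}. The second statement now follows from Proposition~\ref{prop:positive}.
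\end{proof}

\begin{corollary}\label{cor:greatest}
Among the intermediate predicate logics with interpolation that do not prove $p\vee(p\to q\vee\neg q)$, there is a greatest one, namely $\IQC+K$. All of them have the same $\bot$-free theorems as $\IQC$.
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, take a countermodel to a $\bot$-free formula and add a greatest world, with one element, at which all atoms hold. This preserves the forcing of $\bot$-free formulas at the old worlds, and makes $K$ valid.
\end{proof}

\begin{remark}
Corollary~\ref{cor:greatest} contains the theorem of \cite{MOU}. It also applies to the linear and Gödel--Dummett logics of \cite[Sec.~12]{vGM}. In particular, it contradicts the claim in \cite{KPT} that first-order Gödel logic has interpolation. To check this point, only Section~\ref{sec:amalg} and the second half of the proof of Proposition~\ref{prop:growth} are needed, since a logic containing $\mathit{CD}$ cannot have growth.
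\end{remark}

\begin{remark}
Theorem~\ref{thm:main} determines $L+K$, but not always $L$ itself: both $\IQC$ and $\bH$ have interpolation. We have not classified the logics with interpolation that fail $K$, nor determined their number. The obstacle lies in the density condition on requests. When the sentence $\gamma$ can never become true, no exit is available at the end of a cut.
\end{remark}

\end{document}
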